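# Varieties of Finite-Memory Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an Eilenberg theorem for the languages of nondeterministic orbit-finite automata over any oligomorphic set of atoms. Families of such languages closed under Boolean operations, derivatives, preimages and descent along surjections of alphabets correspond bijectively to pseudovarieties of orbit-finite monoids. With one-sided derivatives, they correspond to pseudovarieties of deterministic automata. This extends the nominal Eilenberg theorem of Urbat and Milius, replaces its completeness condition by a closure property, and supplies a correspondence for automata, which they left open. We also characterize pseudovarieties by pseudoidentities and by sequences of identities. Finally, we show that descent cannot be dropped and is not effective: there is a single orbit-finite monoid that generates a pseudovariety with an undecidable membership problem.

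## 1 Introduction

Many natural classes of regular languages can be described by a property of syntactic monoids. The first-order definable languages, for instance, are those with an aperiodic syntactic monoid [16, 19]. Eilenberg [9] explained this pattern by matching the classes of regular languages closed under Boolean operations, derivatives and preimages with the pseudovarieties of finite monoids. Pseudovarieties can in turn be specified by sequences of identities [10] or by pseudoidentities [18].

Over infinite alphabets, finite sets are replaced by orbit-finite nominal sets, and the usual descriptions of regularity come apart. Nondeterministic orbit-finite automata [6], which generalize finite-memory automata [13], are stronger than deterministic ones. These are stronger than orbit-finite monoids [4], whose languages have logical and machine characterizations of their own [7, 8]. Bojańczyk [5] observed that a direct transcription of Eilenberg's theorem to nominal sets fails.

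Urbat and Milius [20] found a version that holds. It concerns the equality atoms, strong alphabets, and finitely supported languages recognized by orbit-finite monoids. Their varieties satisfy two additional requirements: closure under unions of $S$-orbits, and a *completeness* condition on atom-finite local subvarieties. They name as open tasks a full correspondence for deterministic automata and an extension to more powerful classes of languages.

We work with arbitrary oligomorphic atoms, arbitrary orbit-finite alphabets, and the equivariant languages accepted by nondeterministic automata, which we call *finite-memory languages*. Our varieties are defined by Eilenberg's three closure properties and a fourth one, *descent*: if a language lies in the variety after dummy data have been attached to its letters, then so does the language itself.

> **Variety Theorem.** Varieties of finite-memory languages correspond bijectively to pseudovarieties of orbit-finite monoids. If only right derivatives are required, they correspond bijectively to pseudovarieties of deterministic orbit-finite automata.

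Recognizability by monoids is here a conclusion rather than a hypothesis. Thus no larger class of finite-memory languages has Eilenberg's closure properties. This bears on the question of Colcombet, Ley and Puppis [8] whether some larger class is equally robust. Similarly, the one-sided closure properties force determinism. A related result of Klin, Lasota and Toruńczyk [15] needs only closure under complement, but assumes that automata do not guess.

The proof uses no duality. We encode a morphism $e$ by a single equivariant *kernel language* $K(e)$ over a doubled alphabet, a shuffled form of its word problem, and pass between the two sides as follows:
$$
\text{languages in }\mathcal V\quad\longleftrightarrow\quad\text{maps }e\text{ with }K(e)\in\mathcal V\quad\longleftrightarrow\quad\text{monoids or automata}.
$$
Doubling avoids the obstacle, noted in [20], that the equivariant languages over one fixed alphabet do not determine a morphism.

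Our second result is equational. The equations of [20] describe classes closed under support-reflecting quotients. The proequations of Birkmann, Milius and Urbat [2] describe classes closed under multiplicatively support-reflecting quotients. Neither result characterizes the pseudovarieties that occur in the Eilenberg correspondence, which are closed under all quotients.

> **Equational Theorem.** The pseudovarieties of orbit-finite monoids are exactly the classes defined by pseudoidentities, and exactly the classes defined pointwise by a sequence of identities.

One would like to dispense with descent, or at least to bound the amount of dummy data. The first is impossible, and the second cannot be done computably.

> **Undecidability Theorem.** Over the equality atoms, there is an aperiodic orbit-finite monoid $M$ for which it is undecidable whether a given finite monoid lies in the pseudovariety generated by $M$.

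For a finite generator this problem is always decidable, although it can be hard [11, 12]. Our construction also shows that boundedness of cliques in automatic graphs is undecidable. Barceló, Figueira and Morvan [1, Section 7] conjectured the opposite.

## 2 Nominal Sets

We follow [6]. Fix a countable set $\mathbb A$ of *atoms* and a group $G$ of permutations of $\mathbb A$ that is *oligomorphic*, meaning that it has finitely many orbits on each $\mathbb A^n$. The *equality atoms* are an infinite set with all its finitary permutations. Another example is $\mathbb Q$ with its order automorphisms. The classical theory is the case $\mathbb A=\emptyset$.

A set $S\subseteq\mathbb A$ *supports* an element $x$ of a $G$-set if every $\pi\in G$ that fixes $S$ pointwise fixes $x$. A $G$-set is *nominal* if each element has a finite support, and *orbit-finite* if it also has finitely many orbits. Subsets and maps are *equivariant* if they are compatible with the action. Finite sets carry the trivial action unless stated otherwise.

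Every orbit of a nominal set is an equivariant image of an orbit of some $\mathbb A^n$. This gives the following standard facts.

1. Orbit-finite sets are countable. They are closed under finite products, finite sums, equivariant subsets and equivariant images.
2. Up to isomorphism there are countably many orbit-finite sets. Each has finitely many equivariant subsets, and hence finitely many equivariant binary operations.

An *alphabet* is an orbit-finite set $\Sigma$, and a *data language* is an equivariant subset of $\Sigma^*$. A *nondeterministic orbit-finite automaton* has an orbit-finite set of states and equivariant sets of transitions, initial states and final states. The languages of these automata are the *finite-memory languages*. Those accepted by deterministic automata are called *regular*.

An equivariant map $e\colon\Sigma^*\to X$ *recognizes* $L$ if $L$ is a union of fibres of $e$. A *context* $(u,v)$ *separates* two words $w,w'$ if exactly one of $uwv$ and $uw'v$ lies in $L$. We write $\eta_L\colon\Sigma^*\to\operatorname{Syn}(L)$ for the quotient that identifies words not separated by any context. We write $\nu_L$ for the quotient defined in the same way from the contexts $(\varepsilon,v)$. Both maps are equivariant, and $L$ is regular iff $\nu_L$ has orbit-finite image.

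## 3 Pseudovarieties of Nominal Monoids

A *nominal monoid* is a nominal set with an equivariant monoid structure. Morphisms, submonoids and quotients are equivariant unless stated otherwise. A data language is *recognizable* if some morphism into an orbit-finite monoid recognizes it.

**Definition 3.1.** A *pseudovariety* is a class of orbit-finite monoids closed under finite products (including the empty one), submonoids and quotients. The pseudovariety $\langle M\rangle$ generated by $M$ consists of the quotients of submonoids of finite powers of $M$.

As usual, $\operatorname{Syn}(L)$ is a quotient of a submonoid of every monoid that recognizes $L$. Hence $L$ is recognized by a member of a pseudovariety $\mathbf V$ iff $\operatorname{Syn}(L)\in\mathbf V$.

### 3.1 Lifting Morphisms

A morphism out of $\Sigma^*$ need not lift along a quotient. It does lift once the alphabet has been enlarged. We use the same symbol for a map of alphabets and its extension to words.

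**Lemma 3.2.** Let $q\colon N\to M$ be a surjective morphism of nominal monoids and $e\colon\Sigma^*\to M$ a morphism. There are an equivariant surjection of alphabets $\sigma\colon\Gamma\to\Sigma$ and a morphism $h\colon\Gamma^*\to N$ with $qh=e\sigma$.

*Proof.* Let $a_1,\dots,a_r$ represent the orbits of $\Sigma$, and choose $n_i\in N$ with $q(n_i)=e(a_i)$. Let $\Gamma\subseteq\Sigma\times N$ be the union of the orbits of the pairs $(a_i,n_i)$. The two projections give $\sigma$ and $h$. ∎

### 3.2 Identities and Pseudoidentities

Let $Y=\{y_1,y_2,\dots\}$ be a set of variables. A *term* is a word over $G\times Y$, and $G$ acts on terms by $\pi\cdot(\rho,y)=(\pi\rho,y)$. A *valuation* in $M$ is any map $v\colon Y\to M$ that sends almost all variables to $1$. It extends to an equivariant monoid homomorphism $\hat v$ on terms by $\hat v(\pi,y)=\pi\cdot v(y)$. Unlike in [2, 20], supports are not restricted.

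A monoid $M$ satisfies a sequence $(s_n=t_n)_{n\ge0}$ of identities *pointwise* if, for each valuation $v$ in $M$, we have $\hat v(s_n)=\hat v(t_n)$ for all large $n$. The threshold may depend on $v$.

An *implicit operation* $t$ assigns an element $t(v)\in M$ to each valuation $v$ in each orbit-finite monoid $M$. It must depend on a fixed finite set of variables only, and satisfy $t(hv)=h(t(v))$ for every morphism $h$. A *pseudoidentity* $s=t$ between implicit operations holds in $M$ if $s(v)=t(v)$ for all valuations $v$ in $M$.

**Theorem 3.3 (Equational Theorem).** For a class $\mathbf V$ of orbit-finite monoids, the following are equivalent:

1. $\mathbf V$ is a pseudovariety.
2. $\mathbf V$ is the class of orbit-finite models of a set of pseudoidentities.
3. $\mathbf V$ is the class of orbit-finite monoids that satisfy some fixed sequence of identities pointwise.

The proof is in Appendix A.1. It combines the enumeration argument of Eilenberg and Schützenberger [10] with compactness modulo an oligomorphic group, as used by Bodirsky and Pinsker [3].

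## 4 Kernel Languages and the Eilenberg Correspondence

### 4.1 Varieties

The ordinary derivative $u^{-1}Lv^{-1}$ of a data language need not be equivariant. We therefore use the least equivariant language that contains it.

**Definition 4.1.** The *derivative* of $L\subseteq\Sigma^*$ by $u,v\in\Sigma^*$ is
$$
\partial_{u,v}L=\{w\in\Sigma^*:(\pi\cdot u)\,w\,(\pi\cdot v)\in L\text{ for some }\pi\in G\}.
$$
It is a *right derivative* if $u=\varepsilon$.

**Definition 4.2.** A *variety* $\mathcal V$ assigns to each alphabet $\Sigma$ a set $\mathcal V_\Sigma$ of finite-memory languages over $\Sigma$, subject to the following conditions.

- **(V1)** $\mathcal V_\Sigma$ contains $\emptyset$ and is closed under finite unions and complement.
- **(V2)** $\mathcal V_\Sigma$ is closed under derivatives.
- **(V3)** If $L\in\mathcal V_\Sigma$ and $h\colon\Delta^*\to\Sigma^*$ is a morphism, then $h^{-1}[L]\in\mathcal V_\Delta$.
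- **(V4)** *Descent.* If $\sigma\colon\Gamma\to\Sigma$ is an equivariant surjection and $\sigma^{-1}[L]\in\mathcal V_\Gamma$, then $L\in\mathcal V_\Sigma$.

A *right variety* is defined likewise, with right derivatives in (V2).

If $\sigma$ has an equivariant section, then (V4) is an instance of (V3). For $\mathbb A=\emptyset$ we therefore recover Eilenberg's definition. In general, (V4) does not follow from the other conditions.

**Example 4.3.** For an orbit-finite monoid $M$, let $\mathcal P(M)$ consist of the data languages recognized by finite powers of $M$. This family satisfies (V1)–(V3), by Step 1 in the proof of Theorem 4.7 below.

Over the equality atoms, let $M=\{1\}+\mathbb A$ with $ab=a$ for $a,b\in\mathbb A$. The unit is the only $G$-fixed element of $M^r$. So over $\{0,1\}$, the family $\mathcal P(M)$ contains only the empty and the full language. Now let $\sigma\colon\mathbb A^2\to\{0,1\}$ be the equality test. The preimage of $1\{0,1\}^*$ under $\sigma$ is recognized by $M^2$, so descent fails.

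### 4.2 Kernel Languages

Write $2\Sigma=\Sigma+\Sigma$. Let $\iota_1,\iota_2\colon\Sigma^*\to(2\Sigma)^*$ be the two embeddings. Let $p_i\colon(2\Sigma)^*\to\Sigma^*$ be the morphism that keeps the letters of the $i$-th copy and erases the others. The *kernel language* of an equivariant map $e\colon\Sigma^*\to X$ is
$$
K(e)=\{w\in(2\Sigma)^*:e(p_1w)=e(p_2w)\}.
$$
In particular,
$$
\iota_1(w)\,\iota_2(w')\in K(e)\iff e(w)=e(w').\tag{1}
$$

**Lemma 4.4.** Suppose that $L$ and its complement are finite-memory languages. Then $K(\eta_L)$ is obtained from $L$ by preimages, Boolean operations and derivatives. The same holds for $K(\nu_L)$, using only right derivatives.

*Proof.* We consider all contexts for $\eta_L$, and the contexts $(\varepsilon,v)$ for $\nu_L$. Let $A$ accept $L$ and let $A'$ accept its complement. Say that a context $(u,v)$ *realizes* a quadruple of states $(q_1,q_2,q_1',q_2')$ if

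- $u$ leads from initial states to $q_1$ in $A$ and to $q_1'$ in $A'$, and
- $v$ leads to final states from $q_2$ in $A$ and from $q_2'$ in $A'$.

The realized quadruples form an orbit-finite set. Choose contexts $(u_j,v_j)$, $j=1,\dots,r$, that realize one quadruple from each orbit.

Suppose that $uwv\in L$ and $uw'v\notin L$. Accepting runs of $A$ and $A'$ give a quadruple realized by $(u,v)$ such that $w$ leads from $q_1$ to $q_2$ and $w'$ leads from $q_1'$ to $q_2'$. Some $(\pi\cdot u_j,\pi\cdot v_j)$ realizes the same quadruple, and hence also separates $w$ and $w'$. So two words that can be separated at all are separated by a translate of some $(u_j,v_j)$.

Let $D$ be the symmetric difference of $p_1^{-1}[L]$ and $p_2^{-1}[L]$, and put $d(u)=\iota_1(u)\iota_2(u)$. A word $w$ lies in $\partial_{d(u),d(v)}D$ iff a translate of $(u,v)$ separates $p_1w$ and $p_2w$. The complement of the kernel language is therefore $\bigcup_j\partial_{d(u_j),d(v_j)}D$. ∎

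The next lemma is a nominal form of the familiar fooling-set argument.

**Lemma 4.5.** If $K(e)$ is a finite-memory language, then the image of $e$ is orbit-finite.

*Proof.* Take an automaton for $K(e)$. Relate a state $q$ to $e(w)$ whenever $\iota_1(w)$ leads from an initial state to $q$ and $\iota_2(w)$ leads from $q$ to a final state. This relation is equivariant, and by (1) every $e(w)$ is related to some state.

If $q$ is related to $e(w)$ and to $e(w')$, with these words as witnesses, then $\iota_1(w)\iota_2(w')$ is accepted. Thus $e(w)=e(w')$. So the image of $e$ is an equivariant image of a set of states. ∎

Given a right variety $\mathcal V$, call an equivariant map $e\colon\Sigma^*\to X$ *admissible* if $K(e)\in\mathcal V_{2\Sigma}$.

**Proposition 4.6.** Admissible maps have the following properties.

- **(a)** Constant equivariant maps are admissible. If $e$ and $e'$ are admissible, so is the pair $(e,e')$.
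- **(b)** If $e$ is admissible and $h\colon\Delta^*\to\Sigma^*$ is a morphism, then $eh$ is admissible.
- **(c)** If $e$ is admissible, then its image is orbit-finite, and every data language it recognizes lies in $\mathcal V$.
- **(d)** If $e$ is admissible, so is every equivariant map $e'$ that factors through $e$.
- **(e)** If $\sigma\colon\Gamma\to\Sigma$ is an equivariant surjection and $e\sigma$ is admissible, then $e$ is admissible.

Only (e) uses descent.

*Proof.* (a) The kernel language of a constant map is $(2\Sigma)^*$, and $K((e,e'))=K(e)\cap K(e')$.

(b) and (e). Let $2h\colon(2\Delta)^*\to(2\Sigma)^*$ act as $h$ on both copies. Then $K(eh)=(2h)^{-1}[K(e)]$. Now apply (V3) for (b). For (e), apply (V4) to the surjection $2\sigma$.

(c) The image is orbit-finite by Lemma 4.5. For each $z\in\Sigma^*$, equation (1) gives
$$
\iota_1^{-1}\big[\partial_{\varepsilon,\iota_2(z)}K(e)\big]=\{w:e(w)\in G\cdot e(z)\}.
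$$
These languages lie in $\mathcal V$. Every data language recognized by $e$ is a finite union of them.

(d) The map $(ep_1,ep_2)$ is admissible by (a) and (b), and it recognizes $K(e')$. Apply (c). ∎

### 4.3 The Correspondence

For a pseudovariety $\mathbf V$, let $\mathcal L(\mathbf V)$ consist of the data languages recognized by its members. For a variety $\mathcal V$, let $\mathbf M(\mathcal V)$ consist of the orbit-finite monoids $M$ such that every morphism $\Sigma^*\to M$, for every alphabet $\Sigma$, is admissible.

**Theorem 4.7 (Variety Theorem for Monoids).** The maps $\mathcal L$ and $\mathbf M$ are mutually inverse isomorphisms between the complete lattices of pseudovarieties and of varieties.

*Proof.* Both maps preserve inclusion, and pseudovarieties form a complete lattice under intersection. We proceed in four steps.

*Step 1: $\mathcal L(\mathbf V)$ is a variety.* An orbit-finite monoid serves as a deterministic automaton, so the languages are finite-memory. Closure under products gives (V1). A morphism that recognizes $L$ also recognizes each $u^{-1}Lv^{-1}$ and all unions of such languages, which gives (V2). Composition of morphisms gives (V3). For surjective $\sigma$ we have $\operatorname{Syn}(\sigma^{-1}[L])\cong\operatorname{Syn}(L)$, which gives (V4).

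*Step 2: $\mathbf M(\mathcal V)$ is a pseudovariety.* We first note:

> $(*)$ If some surjective morphism $f\colon\Delta^*\to M$ is admissible, then $M\in\mathbf M(\mathcal V)$.

Indeed, $M$ is orbit-finite by (c). Given $e\colon\Sigma^*\to M$, Lemma 3.2 yields $e\sigma=fh$ with $\sigma$ surjective. So $e$ is admissible by (b) and (e).

Closure under submonoids is immediate, and closure under finite products follows from (a). Let $q\colon M\to N$ be a quotient of some $M\in\mathbf M(\mathcal V)$, and let $f\colon M^*\to M$ be the multiplication morphism. Then $qf$ is surjective, and it is admissible by (d). By $(*)$, $N\in\mathbf M(\mathcal V)$.

*Step 3: $\mathcal L(\mathbf M(\mathcal V))=\mathcal V$.* The inclusion $\subseteq$ is (c). If $L\in\mathcal V$, then its complement also lies in $\mathcal V$, so $\eta_L$ is admissible by Lemma 4.4. By $(*)$, $\operatorname{Syn}(L)\in\mathbf M(\mathcal V)$.

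*Step 4: $\mathbf M(\mathcal L(\mathbf V))=\mathbf V$.* If $M\in\mathbf V$ and $e\colon\Sigma^*\to M$ is a morphism, then $M\times M$ recognizes $K(e)$. This proves $\supseteq$.

Conversely, let $M\in\mathbf M(\mathcal L(\mathbf V))$ and let $f\colon M^*\to M$ be multiplication. Some morphism $g$ into a member of $\mathbf V$ recognizes $K(f)$. If $g(\iota_1w)=g(\iota_1w')$, then $g$ identifies $\iota_1(w)\iota_2(w)$ with $\iota_1(w')\iota_2(w)$. By (1), $f(w')=f(w)$. Thus $M$ is a quotient of the image of $g\iota_1$, and so $M\in\mathbf V$. ∎

Lemmas 4.4 and 4.5 do not use descent, so they also give the following.

**Corollary 4.8.** The recognizable languages form the largest family of finite-memory languages satisfying (V1)–(V3).

We finally compare our varieties with those of [20]. Over the equality atoms, write $\operatorname{supp}a$ for the least support of $a$, and put
$$
\Sigma\otimes\mathbb A=\{(a,c)\in\Sigma\times\mathbb A:c\notin\operatorname{supp}a\}.
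$$
Completeness turns out to be descent by a single fresh atom. The proof is in Appendix A.2.

**Corollary 4.9.** Let $\mathcal U$ be a family of local varieties in the sense of [20] that is closed under preimages. Then $\mathcal U$ is complete iff it is closed under descent along the projections $\Sigma\otimes\mathbb A\to\Sigma$. In that case $\mathcal U$ is determined by its equivariant members.

## 5 One-Sided Varieties: Regular Data Languages

By Corollary 4.8, going beyond monoids requires weaker axioms. It is enough to give up derivatives on the left.

In this section, an *automaton* is deterministic, orbit-finite and reachable, has a $G$-fixed initial state, and has no distinguished final states. Such an automaton $A$ is determined by its run map $e_A\colon\Sigma^*\to Q$. The run maps are exactly the equivariant surjections onto orbit-finite sets whose kernel is a right congruence. We say that $A$ *accepts* the data languages recognized by $e_A$.

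An automaton $B$ is a *quotient* of $A$ if $e_B$ factors through $e_A$. The *product* $A\times B$ has run map $(e_A,e_B)$. For a morphism $h\colon\Delta^*\to\Sigma^*$, the automaton $h^*A$ has run map $e_Ah$. In both constructions we keep only the reachable states.

**Definition 5.1.** A *pseudovariety of automata* $\mathbf W$ assigns to each alphabet a nonempty class of automata closed under products and quotients, such that

1. $A\in\mathbf W$ implies $h^*A\in\mathbf W$ for every morphism $h$, and
2. $\sigma^*A\in\mathbf W$ implies $A\in\mathbf W$ for every equivariant surjection $\sigma$ of alphabets.

Over each alphabet this is a local pseudovariety in the sense of [20]. For varieties of finite automata, see [14].

**Theorem 5.2 (Variety Theorem for Automata).** Sending $\mathbf W$ to the family $\mathcal L(\mathbf W)$ of languages accepted by its members is an isomorphism from the lattice of pseudovarieties of automata to the lattice of right varieties. In particular, the regular data languages form the largest right variety.

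*Proof.* The family $\mathcal L(\mathbf W)$ satisfies (V1) by closure under products, and (V3) by condition 1. It is closed under right derivatives because kernels of run maps are right congruences. By closure under quotients, $L\in\mathcal L(\mathbf W)$ iff $\nu_L$ is the run map of a member of $\mathbf W$. For surjective $\sigma$, the maps $\nu_{\sigma^{-1}[L]}$ and $\nu_L\sigma$ have the same kernel, so condition 2 gives (V4).

For a right variety $\mathcal V$, let $\mathbf A(\mathcal V)$ consist of the automata whose run map is admissible. This is a pseudovariety by Proposition 4.6(a), (b), (d) and (e). Its languages lie in $\mathcal V$ by (c). Conversely, if $L\in\mathcal V$, then $\nu_L$ is admissible by Lemma 4.4, and its image is orbit-finite by (c). Hence $\mathcal L(\mathbf A(\mathcal V))=\mathcal V$.

If $A\in\mathbf W$, then $p_1^*A\times p_2^*A$ accepts $K(e_A)$. Conversely, suppose that some $B\in\mathbf W$ accepts $K(e_A)$. The argument of Step 4 above uses only multiplication on the right, and shows that $A$ is a quotient of $\iota_1^*B$. Hence $\mathbf A(\mathcal L(\mathbf W))=\mathbf W$. Both maps preserve inclusion. ∎

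The same proof gives a correspondence when (V4) and condition 2 are both omitted.

## 6 Undecidability: The Cost of Descent

In this section we use the equality atoms. Let $[n]=\{1,\dots,n\}$, and let $\mathbb A^{(n)}$ be the set of injections $[n]\to\mathbb A$, which we call *tuples*.

**Theorem 6.1 (Undecidability Theorem).** There is an aperiodic orbit-finite monoid $M$ such that the set of finite monoids in $\langle M\rangle$ is $\Sigma^0_1$-complete.

Descent allows us to attach an $n$-tuple to each letter, for any $n$. Our monoid $M$ will inspect two coordinates of these tuples at a time. We therefore need a condition on pairs of coordinates that can be met for every $n$ exactly when a given machine runs forever.

Fix a deterministic two-counter machine whose states are numbered, with start state $0$. Its configurations are triples in $\mathbb N^3$, on which it defines a partial *successor* function. By [17], we can choose the machine so that
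$$
\mathit{Halt}=\{k:\text{the run from }(0,k,0)\text{ is finite}\}
$$
is $\Sigma^0_1$-complete.

Let $B=\{\mathsf s,\mathsf i,\mathsf u,\mathsf v,\bullet\}$ and $\Sigma_n=B+\mathbb A^{(n)}$. A *cell* of type $\rho\in\{\mathsf s,\mathsf i,\mathsf u,\mathsf v\}$ is a word $\rho aa'$, where $a$ and $a'$ are tuples. A point $p\in[n]$ *fires* in this cell if $a(p)=a'(p)$. Any prescribed set of points can be made to fire in a cell.

A *round* consists of three *fields* followed by the letter $\bullet$:

1. one or more $\mathsf s$-cells;
2. some number $k\ge0$ of $\mathsf i$-cells, followed by one or more $\mathsf u$-cells;
3. one or more $\mathsf v$-cells.

We call $k$ the *input* of the round. A point is *active* in the round if it fires in each field. It then *holds* the triple that counts, for each field, the cells before its first firing. It is *initial* if this triple is $(0,k,0)$.

A *trace* is a nonempty concatenation of rounds. It is a *$k$-trace* if all its rounds have input $k$. A *$p$-block* is a maximal interval of rounds in which $p$ is active. We write $p\to q$ if every $p$-block contains a $q$-block throughout which $q$ holds the successor of the configuration held by $p$. A trace is *valid* if the following conditions hold.

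- **(T1)** For each point $p$ there is a $p$-block throughout which $p$ is initial.
- **(T2)** For any distinct points $p,q$, we have $p\to q$ or $q\to p$.

An injection $j\colon[2]\to[n]$ *restricts* a trace over $\Sigma_n$ to a trace over $\Sigma_2$, by replacing each tuple $a$ with $a\circ j$. For $n\ge2$, a trace is valid iff all these restrictions are valid.

**Lemma 6.2.** There is a valid $k$-trace over $\Sigma_n$ iff the run from $(0,k,0)$ has at least $n$ configurations.

*Proof.* Take a valid $k$-trace. Every finite tournament has a Hamiltonian path (Rédei's theorem), so by (T2) the points can be listed as $p_1\to\dots\to p_n$. Choose a $p_1$-block as in (T1). Inside it choose a $p_2$-block as provided by $p_1\to p_2$, and continue in this way. In any round of the innermost block, $p_1,\dots,p_n$ hold the first $n$ configurations of the run.

Conversely, suppose that the run has at least $n$ configurations. Form one round with input $k$ for each subset $X\subseteq[n]$, and order the rounds lexicographically by characteristic vectors. In the round for $X$, let the $i$-th smallest element of $X$ hold the $i$-th configuration, and let all other points be inactive.

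The $p$-blocks are the intervals obtained by fixing a prefix $\alpha$ of length $p$ that ends in $1$. The prefix $0^{p-1}1$ witnesses (T1). For $q>p$, the block with prefix $\alpha$ contains the $q$-block with prefix $\alpha0^{q-p-1}1$. Throughout that block, $q$ is the next element of $X$ after $p$. Hence $p\to q$. ∎

*Proof sketch for Theorem 6.1.* The invalid traces over $\Sigma_2$ form a recognizable language. If $k\in\mathit{Halt}$ and $n$ is large, every $k$-trace over $\Sigma_n$ has an invalid restriction. By descent, a regular language $R_k$ describing the shapes of $k$-traces then lies in the variety generated by this language and one fixed auxiliary language. If $k\notin\mathit{Halt}$, valid traces yield two words that $R_k$ distinguishes but a proposed recognizer does not. Marker words exclude unintended substitutions. Appendix A.3 gives the full proof. ∎

The next corollary, proved in Appendix A.4, shows that descent is the source of the undecidability.

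**Corollary 6.3.** There is a recognizable data language $K$ with the following properties, where $R\subseteq C^*$ ranges over regular languages over finite alphabets.

1. It is decidable whether $R$ can be obtained from $K$ by (V1)–(V3).
2. It is undecidable whether $R$ lies in the variety generated by $K$.
3. $R$ lies in this variety iff, for some $n$, its preimage in $(C\times\mathbb A^{(n)})^*$ can be obtained from $K$ by (V1)–(V3). No computable function of $R$ bounds the least such $n$.

**Remark 6.4.** Describe a $k$-trace from the viewpoint of one point by recording its letters from $B$ and, for each cell, whether the point fires. Take the descriptions that satisfy (T1) as the vertices of a graph. Join two distinct vertices if they have the same letters from $B$ and together satisfy (T2). This graph is automatic and computable from $k$.

An $n$-clique yields a valid $k$-trace over $\Sigma_n$. Conversely, the $n$ points in the construction for Lemma 6.2 have distinct descriptions and form a clique. So the graph has bounded cliques iff $k\in\mathit{Halt}$. This disproves the conjecture of [1] mentioned in the introduction.

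## 7 Conclusions and Future Work

For every oligomorphic choice of atoms, we have classified the varieties and right varieties of finite-memory languages and described the pseudovarieties of monoids by equations. Eilenberg's three closure properties alone do not suffice (Example 4.3). The missing one is descent, and over the equality atoms its effect admits no computable bound.

Two questions remain. First, which natural assumptions on an orbit-finite monoid make its pseudovariety decidable? Aperiodicity is not enough. Second, is there a positive version of the theory? Our arguments use complementation in an essential way, and the class of all finite-memory languages is not closed under it.

## A Appendix: Omitted Proofs

### A.1 Proof of Theorem 3.3

A class as in (2) or (3) is closed under finite products and submonoids. It is closed under quotients because valuations lift along every surjective morphism.

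Conversely, let $\mathbf V$ be a pseudovariety. By Section 2, we can list all valuations in orbit-finite monoids, up to isomorphism, as $v_i\colon Y\to M_i$ for $i\ge0$.

Let $N\notin\mathbf V$ be orbit-finite. Choose a valuation $c$ in $N$ such that $c(y_1),\dots,c(y_r)$ meet every orbit. We claim that for each $n$ there are terms $s_n,t_n$ in $y_1,\dots,y_r$ with
$$
\hat c(s_n)\ne\hat c(t_n),\qquad
\hat v_i(s_n)=\hat v_i(t_n)\quad\text{for all }i\le n\text{ with }M_i\in\mathbf V.\tag{2}
$$
Otherwise, on terms in these variables, the surjection $\hat c$ would factor through the tuple of these maps $\hat v_i$. The image of that tuple is a submonoid of a finite product of members of $\mathbf V$. We would obtain $N\in\mathbf V$, a contradiction.

*Proof of (3).* If $\mathbf V$ contains all orbit-finite monoids, take trivial identities. Otherwise list the nonmembers up to isomorphism as $N_0,N_1,\dots$, allowing repetitions. Let $s_{j,n},t_{j,n}$ satisfy (2) for $N_j$. List the identities $s_{j,n}=t_{j,n}$ with $j\le n$ in order of increasing $n$. A valuation $v_i$ with $M_i\in\mathbf V$ satisfies all those with $n\ge i$, hence almost all of them. The chosen valuation in $N_j$ violates infinitely many.

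*Proof of (2).* Fix $N$ as above. Property (2) survives passing to a subsequence. It also survives replacing any pair $(s_n,t_n)$ by $(\pi\cdot s_n,\pi\cdot t_n)$. Put
$$
x_n^j=\big(\hat v_i(s_n),\hat v_i(t_n)\big)_{i\le j}\in\prod_{i\le j}M_i^2 .
$$
Each of these products is orbit-finite. By a diagonal argument, we may pass to a subsequence such that, for each $j$, all $x_n^j$ with $n\ge j$ lie in one orbit. Translating the pairs one after another, we can then arrange that $x_{n+1}^n=x_n^n$ for all $n$.

Now $\hat v(s_n)$ and $\hat v(t_n)$ are eventually constant for every valuation $v$. Call their eventual values $s(v)$ and $t(v)$. Evaluation of terms commutes with morphisms, so $s$ and $t$ are implicit operations. By (2), the pseudoidentity $s=t$ holds in $\mathbf V$ and fails in $N$. One such pseudoidentity for each nonmember defines $\mathbf V$. ∎

### A.2 Proof of Corollary 4.9

In [20], languages are finitely supported and alphabets are *strong*: a permutation fixes a letter only if it fixes its least support pointwise. Every alphabet is a quotient of a strong one.

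Call a surjective morphism $e\colon\Sigma^*\to M$, with $\Sigma$ strong and $M$ orbit-finite, a *$\mathcal U$-morphism* if all finitely supported languages it recognizes lie in $\mathcal U$. A surjection is *support-reflecting* if each element has a preimage with the same least support. We use three facts from the Nominal Eilenberg Theorem of [20] and its proof.

- Every orbit-finite monoid is the image of a support-reflecting morphism $\Delta^*\to M$ with $\Delta$ strong.
- $\mathcal U$ is complete iff the image of every $\mathcal U$-morphism is also the image of a support-reflecting $\mathcal U$-morphism.
- If $\mathcal U$ is complete, it consists of the finitely supported languages recognized by some pseudovariety $\mathbf V$.

Suppose that $\mathcal U$ has the stated descent property, and let $e\colon\Sigma^*\to M$ be a $\mathcal U$-morphism. Choose a support-reflecting $e'\colon\Delta^*\to M$ with $\Delta$ strong. For representatives $a$ of the orbits of $\Delta$, choose words $w_a$ with $e(w_a)=e'(a)$.

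Let $\Gamma=\Delta\otimes\mathbb A\otimes\dots\otimes\mathbb A$, with $n$ factors $\mathbb A$, and let $\sigma\colon\Gamma\to\Delta$ be the projection. Above the orbit of $a$ lies exactly one orbit of $\Gamma$. For large $n$, it contains an element above $a$ whose support includes that of $w_a$. Since $\Gamma$ is strong, sending these elements to the words $w_a$ defines a morphism $h\colon\Gamma^*\to\Sigma^*$ with $eh=e'\sigma$.

For finitely supported $P\subseteq M$, it follows that $\sigma^{-1}[e'^{-1}[P]]=h^{-1}[e^{-1}[P]]\in\mathcal U$. Descending $n$ times gives $e'^{-1}[P]\in\mathcal U$. So $e'$ is a $\mathcal U$-morphism, and $\mathcal U$ is complete.

Conversely, let $\mathcal U$ come from $\mathbf V$, and let $\sigma$ be a surjection of strong alphabets. Suppose that a morphism $f$ into a member of $\mathbf V$ recognizes $\sigma^{-1}[L]$. Then $f$ recognizes every $\sigma^{-1}[\pi\cdot L]$. Let $\approx$ be the intersection of the syntactic congruences of all $\pi\cdot L$. It is equivariant, and $f(w)=f(w')$ implies $\sigma w\approx\sigma w'$. So $\Sigma^*/{\approx}$ is a quotient of the image of $f$. It lies in $\mathbf V$ and recognizes $L$.

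Finally, the equivariant members of $\mathcal U$ are the languages of $\mathcal L(\mathbf V)$ over strong alphabets. By (V3) and (V4) they determine $\mathcal L(\mathbf V)$. By Theorem 4.7 they determine $\mathbf V$, and hence $\mathcal U$. ∎

### A.3 Proof of Theorem 6.1

For each $r$, the monoid $M^r$ has finitely many submonoids, and each of these has finitely many morphisms to a given finite monoid. Over the equality atoms they can be listed effectively. So membership in $\langle M\rangle$ is recursively enumerable. We construct $M$ and reduce $\mathit{Halt}$ to this problem.

**The monoid.** For a nonempty word $w=a_1\cdots a_m$ over an alphabet $\Sigma$, let $\tau(w)$ list the orbits of the pairs $(a_i,a_{i+1})$. This is a word over a finite alphabet. Call a language of words of length at least two *locally first-order* if membership is a first-order property of $\tau(w)$.

Such a language has an aperiodic orbit-finite syntactic monoid. Indeed, by [16, 19] the first-order property is recognized by a morphism $\varphi$ into a finite aperiodic monoid $T$. The map $w\mapsto(a_1,\varphi\tau(w),a_m)$ then recognizes the language. It is a morphism into the monoid $\{1\}+\Sigma\times T\times\Sigma$ with product
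$$
(a,t,b)(a',t',b')=(a,\;t\cdot\varphi\tau(ba')\cdot t',\;b').
$$
This monoid is orbit-finite and aperiodic.

Let $L\subseteq\Sigma_2^*$ be the set of invalid traces. It is locally first-order. Firing is a test on adjacent letters. Being initial, or holding the successor of another point's configuration, is expressed by comparing first firings with each other, with the starts of the fields and with the first $\mathsf u$-cell. Conditions (T1) and (T2) then quantify over intervals of rounds.

Let $K_0=\{0,1,\#\}^*\,\#\,(01)^*$, a star-free language. Fix $\ell>24$ such that $m^\ell=m^{2\ell}$ holds throughout $\operatorname{Syn}(L)$ and $\operatorname{Syn}(K_0)$.

The *shape* of a word is obtained by replacing every tuple with a new letter $x$. List $B\cup\{x\}$ as $b_1,\dots,b_6$. Let $H\subseteq\Sigma_2^*$ be the set of words of shape $b_1^4\cdots b_6^4$. Over the alphabet $\Omega=\Sigma_2+\{g,\#\}$, put
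$$
\hat L=g^\ell\,\#\#\,H\,\#\,L\,g^{2\ell},
\qquad
M=\operatorname{Syn}(\hat L)\times\operatorname{Syn}(K_0).
$$
The language $\hat L$ is also locally first-order. Hence $M$ is orbit-finite and aperiodic.

**The languages $R_k$.** Let $C_k=B+\{x,g,\#\}+\{y_1,\dots,y_k\}$. Define morphisms $f_0,\dots,f_k\colon C_k^*\to\{0,1,\#\}^*$ that fix $\#$ and erase all other letters not listed here:
$$
f_0:\quad y_1,\dots,y_k\mapsto0,\quad\mathsf i\mapsto1,\quad\bullet\mapsto01;
\qquad\quad
f_i:\quad y_i\mapsto0,\quad\bullet\mapsto1\quad(1\le i\le k).
$$
Let $R_k$ consist of the words $u\in C_k^*$ such that

- **(i)** erasing all $y_i$ from $u$ gives $g^\ell\,\#\#\,b_1^4\cdots b_6^4\,\#\,z\,g^{2\ell}$, where $z$ is the shape of a trace;
- **(ii)** $f_i(u)\in K_0$ for $i=0,\dots,k$.

This is a regular language computable from $k$.

Assume (i) and (ii). The conditions for $f_1,\dots,f_k$ say that each round contains each $y_i$ exactly once. The condition for $f_0$ says that, after the last $\#$, the subword formed by the letters $y_i$, $\mathsf i$ and $\bullet$ is a product of factors $y_i\mathsf i$ and $\bullet$. So $z$ is the shape of a $k$-trace. Conversely, for a $k$-trace we can meet (ii) by inserting $y_i$ before the $i$-th letter $\mathsf i$ of every round.

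We show that $\operatorname{Syn}(R_k)\in\langle M\rangle$ iff $k\in\mathit{Halt}$. For $n\ge2$, let $\Delta_n=(C_k\setminus\{x\})+\mathbb A^{(n)}$, and let $\sigma\colon\Delta_n\to C_k$ be the shape map. For an injection $j\colon[2]\to[n]$, let $h_j\colon\Delta_n^*\to\Omega^*$ erase the $y_i$, send each tuple $a$ to $a\circ j$, and fix the remaining letters.

**The halting case.** Let $k\in\mathit{Halt}$, and choose $n\ge2$ larger than the number of configurations in the run. By Lemma 6.2, every $k$-trace over $\Sigma_n$ has an invalid restriction. Therefore
$$
\sigma^{-1}[R_k]=\bigcap_{i=0}^{k}(f_i\sigma)^{-1}[K_0]\;\cap\;\bigcup_j h_j^{-1}[\hat L].
$$
The right-hand side lies in the variety $\mathcal L(\langle M\rangle)$. By descent so does $R_k$. Hence $\operatorname{Syn}(R_k)\in\langle M\rangle$.

**The non-halting case.** Let $k\notin\mathit{Halt}$. Suppose that there is a surjective morphism $q\colon N\to\operatorname{Syn}(R_k)$ from a submonoid $N$ of $M^r$.

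For each $c\in C_k$, choose $m_c\in N$ with $q(m_c)=\eta_{R_k}(c)$. For each of the $r$ components of $m_c$ in $\operatorname{Syn}(\hat L)$, choose a word over $\Omega$ that represents it. Choose $n\ge2$ atoms that support all these elements and words, and identify these atoms with $1,\dots,n$. For $a\in\mathbb A^{(n)}$, let $\pi_a\in G$ extend $a$.

Define a homomorphism $\mu\colon\Delta_n^*\to N$, not necessarily equivariant, by $\mu(c)=m_c$ for $c\in C_k\setminus\{x\}$ and $\mu(a)=\pi_a\cdot m_x$ for tuples $a$. Since $G$ acts trivially on $\operatorname{Syn}(R_k)$, we have $q\mu=\eta_{R_k}\sigma$.

By Lemma 6.2 there is a valid $k$-trace over $\Sigma_n$. Insert the letters $y_i$ as above, and call the result $w$. Let $d\in\Delta_n^*$ have shape $b_1^4\cdots b_6^4$. Put
$$
P=\#\,(y_1\cdots y_k)^4\,\#\,d\,\#\,w,
\qquad s=g^\ell Pg^{2\ell},
\qquad t=g^{2\ell}Pg^\ell .
$$
Then $\sigma(s)\in R_k$ and $\sigma(t)\notin R_k$, so $\mu(s)\ne\mu(t)$. We obtain a contradiction by showing that $\mu(s)$ and $\mu(t)$ agree in every component.

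In the components $\operatorname{Syn}(K_0)$ they agree because $m^\ell=m^{2\ell}$. Consider a component $\operatorname{Syn}(\hat L)$, and write $h(c)$ for the word chosen for $c\in C_k$ in this component. Setting $h(a)=\pi_a\cdot h(x)$ gives a homomorphism $h\colon\Delta_n^*\to\Omega^*$ that represents this component of $\mu$. We must show that no context separates $h(s)$ and $h(t)$ with respect to $\hat L$. There are three cases, according to the word $\gamma=h(g)$.

*Case 1: $\gamma$ contains neither $g$ nor $\#$.* If $\gamma$ is empty, then $h(s)=h(t)$. Otherwise, an occurrence of $\gamma^\ell$ or $\gamma^{2\ell}$ in a word of $\hat L$ is too long to fit in the part from $H$. It therefore lies in the part from $L$, where the two powers are interchangeable by the choice of $\ell$. So no context separates $h(s)$ and $h(t)$.

*Case 2: $\gamma$ contains $\#$, or contains both $g$ and another letter.* A word of $\hat L$ has exactly three letters $\#$, and no $g$ lying between two letters different from $g$. So $\gamma^\ell$ is not a factor of any word of $\hat L$. Neither are $h(s)$ and $h(t)$, so no context separates them.

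*Case 3: $\gamma\in g^+$.* If $h(P)\in g^*$, then $h(s)=h(t)$. Otherwise we show that neither word is a factor of a word of $\hat L$. Suppose that one of them is. Since $h(P)$ contains a letter other than $g$ and has a $g$ on either side, we get
$$
h(P)\in g^*\,\#\#\,H\,\#\,L\,g^*.\tag{3}
$$

Thus $h(P)$ contains exactly three letters $\#$. Each $c\in C_k\setminus\{g,\#\}$ occurs at least four times in the shape of $P$, so $h(c)$ contains no $\#$. Consequently $h(\#)=u\#v$, where $u$ and $v$ contain no $\#$. Between the first two letters $\#$ of $h(P)$ stands the word $v\,h(y_1\cdots y_k)^4\,u$, which is empty by (3). So $h(\#)=\#$, and $h$ erases every $y_i$.

It follows that $h(d)\in H$. Writing $z_i$ for the shape of $h(b_i)$, we obtain
$$
z_1^4\cdots z_6^4=b_1^4\cdots b_6^4 .
$$
The only nonempty fourth powers that are factors of the right-hand side are the words $b_i^4$. So each $z_i$ has length at most one, and comparing lengths gives $z_i=b_i$.

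Hence $h$ fixes the letters of $B$, and $h(x)$ is a single tuple. This tuple is supported by $[n]$, so it is an injection $j\colon[2]\to[n]$, and $h(a)=a\circ j$ for every tuple $a$. Therefore $h(w)=h_j(w)$, which is a restriction of a valid trace and so is valid. But $h(w)$ contains no $g$, so (3) gives $h(w)\in L$. This is a contradiction.

In all cases $h(s)$ and $h(t)$ have the same image in $\operatorname{Syn}(\hat L)$. Thus $\mu(s)=\mu(t)$, contradicting $\mu(s)\ne\mu(t)$. So $\operatorname{Syn}(R_k)\notin\langle M\rangle$. ∎

### A.4 Proof of Corollary 6.3

Take $M$ from Theorem 6.1, let $f\colon M^*\to M$ be multiplication, and put $K=K(f)$. By Theorem 4.7 and $(*)$, the variety generated by $K$ is $\mathcal L(\langle M\rangle)$. The reduction $k\mapsto R_k$ proves statement 2.

The closure of $K$ under (V1)–(V3) is the family $\mathcal P(M)$ of Example 4.3. Indeed, $\mathcal P(M)$ contains $K$ and satisfies (V1)–(V3). Conversely, every morphism $\Sigma^*\to M$ has the form $fh$. So Proposition 4.6(a)–(c), which do not use descent, place all of $\mathcal P(M)$ in the closure.

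Membership of a recognizable language in $\mathcal P(M)$ is decidable. There are finitely many morphisms $\Sigma^*\to M$. One computes the image of their tuple paired with the syntactic morphism of the language, and checks whether the tuple determines the syntactic class. This proves statement 1.

Suppose that $R\subseteq C^*$ is recognized by a quotient of a submonoid $N$ of $M^r$. Lift the images of the letters $c\in C$ to elements $m_c\in N$, and choose atoms $1,\dots,n$ that support all of them. With $\pi_a$ as in Appendix A.3, the assignment $(c,a)\mapsto\pi_a\cdot m_c$ defines an equivariant morphism $(C\times\mathbb A^{(n)})^*\to M^r$ that recognizes the preimage of $R$. The converse implication in statement 3 is descent. For each fixed $n$ the condition is decidable, so a computable bound on $n$ would contradict statement 2. ∎
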